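\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in,letterpaper]{geometry}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{conj}[defi]{Conjecture}
\newtheorem{claim}[defi]{Claim}
\newtheorem{eg}[defi]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}

\title{Limits of Self-Stresses and the Non-Identifiability of Perfect Tensor Formats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hauenstein, Oeding, Ottaviani, and Sommese conjectured that a general complex tensor of order at least three has a unique rank decomposition only in the formats $(b,b,2)$, $(5,4,3)$, and $(3,2,2,2)$.
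We prove the conjecture for every cubical format, and for all but finitely many formats whose side ratios are bounded by any given constant, over all orders at once.
The second result follows from explicit inequalities on the sides which guarantee a second decomposition.

The proof treats a decomposition as a framework and studies its self-stresses, as Sugiyama and Tanigawa do for global rigidity in $\ell_p$-space.
We construct a degeneration in which the space of self-stresses splits along the slices of the tensor, and we find the second decomposition inside a single slice.
\end{abstract}
\medskip \noindent {\bf Keywords:} tensor decomposition, identifiability, perfect formats, Segre varieties, self-stresses, tangential projections

\section{Introduction}
A tensor that is a general sum of few rank-one tensors usually determines its summands, and this uniqueness underlies the use of tensor decompositions for recovering hidden parameters.
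A general tensor of the whole space behaves differently.
It can have finitely many shortest decompositions only if a parameter count is exact, in which case the format is called \emph{perfect}.
Kronecker's normal form shows that the decomposition is unique for pencils of square matrices.
Hauenstein, Oeding, Ottaviani, and Sommese~\cite{HOOS} found two more formats with this property, $(5,4,3)$ and $(3,2,2,2)$.
On the basis of numerical experiments they conjectured that there are no others.

In this paper we prove their conjecture for all cubical formats, and for all formats that are large in an explicit sense.
In particular, it has at most finitely many exceptions once the ratio of the longest side to the shortest is bounded.
We do not prove the conjecture in full, and the remaining range is described at the end of the paper.
The difficulty is that a perfect format has no spare dimension.
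A degeneration must fill the ambient space exactly, although each summand contributes a whole tangent space at a time.

Our approach has a parallel in the work of Sugiyama and Tanigawa~\cite{ST}, who regard global rigidity in $\ell_p$-space as the uniqueness of a sum of points on a cone.
They decide it from the self-stresses of one special framework.
In their analysis of vertex splitting two points merge, and a row of the rigidity matrix is divided by the merging parameter so that the self-stresses have a useful limit.
We study sums of rank-one tensors, with the opposite aim of certifying non-uniqueness.
When the first factors of two summands merge, a similar division moves linear conditions from one slice of the tensor to another.
These transfers can be adjusted one condition at a time, which gives the required exactness.

We next review earlier work.
The analogous problem for symmetric tensors was solved by Galuppi and Mella~\cite{GM}, who also proceed by degenerating a tangential projection.
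Casarotti and Mella~\cite{CM} and Massarenti and Mella~\cite{MM} proved non-uniqueness for classes of Segre-Veronese varieties of high degree, which do not include ordinary tensors.
For ordinary tensors, the criteria of~\cite{BCO,COV,MM} concern ranks below the generic one.
At the generic rank we know of the computations for small formats in~\cite{HOOS}, and of the boundary formats $a_1=a_2\cdots a_k-\sum_{i\ge2}(a_i-1)$, where decompositions are counted by means of the degree of a Segre variety~\cite{BCO,HOOS}.
To our knowledge the conjecture was not known for any infinite family of perfect formats with bounded side ratios.
Distributing summands among slices is a technique of Strassen~\cite{Strassen}, Lickteig~\cite{Lickteig}, and Abo, Ottaviani, and Peterson~\cite{AOP}.
Sharing the conditions of one point between two subproblems is the principle of the differential Horace method of Alexander and Hirschowitz~\cite{AH}.

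Section~\ref{sec:main} states the results.
Section~\ref{sec:stress} develops a test for non-uniqueness in terms of limits of self-stresses.
We apply it to cubical formats in Section~\ref{sec:cubical}, to order at least four in Section~\ref{sec:four}, and to order three in Section~\ref{sec:three}.

\medskip
We work over $\C$.
A property holds for a \emph{general} point if it holds on a dense Zariski-open set.
The linear span of a set $Z$ is written $\langle Z\rangle$.

\section{Tensor identifiability and main theorems}\label{sec:main}
\subsection{Perfect formats}
A \emph{format} is a tuple $(a_1,\dots,a_k)$ of integers with $k\ge3$ and $a_1\ge\dots\ge a_k\ge2$.
Let $V=V_1\otimes\dots\otimes V_k$ with $\dim V_i=a_i$, and put
\[
N=\prod_{i=1}^k a_i,\qquad m=1+\sum_{i=1}^k(a_i-1).
\]
The nonzero rank-one tensors form a smooth irreducible variety $\cX\subset V$ of dimension $m$.
We denote its tangent space at $x$ by $T_x\subset V$.
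A \emph{decomposition of length $r$} of a tensor is an unordered $r$-tuple of points of $\cX$ whose sum is that tensor.
The least possible length is the \emph{rank}.
The format is \emph{identifiable} if a general tensor has exactly one decomposition of least length.

If a general tensor has rank $r$, then the addition map $\cX^r\to V$ is dominant and its general fibre has dimension $rm-N$.
Hence an identifiable format is \emph{perfect}, that is,
\[
h:=N/m
\]
is an integer, and its general tensor has rank $h$.

\begin{conj}[Hauenstein, Oeding, Ottaviani, and Sommese~\cite{HOOS}]\label{conj:HOOS}
The only identifiable formats are $(b,b,2)$ with $b\ge2$, $(5,4,3)$, and $(3,2,2,2)$.
\end{conj}

\subsection{Main theorems}
\begin{theorem}\label{thm:main}
Let $(a_1,\dots,a_k)$ be a perfect format, and suppose that
\begin{itemize}
\item[(i)] $k\ge4$ and $h\ge12m^2$, or
\item[(ii)] $k=3$ and $h\ge6a_1\sqrt{a_2}$.
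\end{itemize}
Then a general tensor has rank $h$, and the number of its decompositions of length $h$ is finite and at least two.
\end{theorem}

\begin{corollary}\label{cor:ratio}
For every $L\ge1$, only finitely many formats with $a_1\le La_k$ are identifiable.
\end{corollary}
\begin{proof}
We have $m\le kLa_k$ and $N\ge a_k^k$.
If $k\ge4$, then $h/m^2\ge a_k^{k-3}/(kL)^3$, which is at least $12$ for all but finitely many pairs $(k,a_k)$.
If $k=3$, then $h/(a_1\sqrt{a_2})=a_3\sqrt{a_2}/m\ge\sqrt{a_3}/(3L)$.
Each pair $(k,a_k)$ belongs to finitely many of the formats considered, so Theorem~\ref{thm:main} applies to all but finitely many of the perfect ones.
\end{proof}

Every order has infinitely many perfect formats with bounded side ratios.
For instance, a format is perfect if $a_2$ is even and $a_1=\sum_{i\ge2}(a_i-1)$, because then $m=2a_1$.

For cubical formats we need no assumption on the size.

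\begin{theorem}\label{thm:cubical}
The only identifiable format with $a_1=\dots=a_k$ is $(2,2,2)$.
\end{theorem}

\section{Self-stresses and identifiability}\label{sec:stress}
In this section the format is perfect.

\subsection{Stress maps and their limits}
Consider a configuration $(x_1,\dots,x_s)\in\cX^s$.
The Jacobian of the addition map plays the role of the rigidity matrix, and its column space is $K=T_{x_1}+\dots+T_{x_s}$.
Following~\cite{ST}, we call a linear form vanishing on $K$ a \emph{self-stress}.
If $s=h-1$ and the sum is direct, the self-stresses form a space of dimension $m$.
Evaluating them on $\cX$ gives the linear projection
\[
\tau_K:\cX\longrightarrow V/K
\]
between varieties of dimension $m$.
We use the same notation for any subspace $K$ of codimension $m$, and call $\tau_K$ a \emph{stress map}.

Now let $x_1(\eps),\dots,x_{h-1}(\eps)$ be polynomials in $\eps$ with values in $\cX$ for small $\eps$.
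A \emph{limit vector} is a value $w(0)$, where $w(\eps)\in V$ is a polynomial lying in $\sum_iT_{x_i(\eps)}$ for all small $\eps\ne0$.
Limit vectors form a subspace.
Its dimension is at most $(h-1)m$, since linear independence at $\eps=0$ persists for small $\eps$.

The next lemma is a version, for limits, of the degree inequality for tangential projections of Ciliberto, Mella, and Russo~\cite{CMR,CR}.

\begin{lemma}\label{lem:limit}
Let $K$ be a subspace of codimension $m$ consisting of limit vectors.
If $\tau_K$ is dominant of degree $D$, then a general tensor has rank $h$, and the number of its decompositions of length $h$ is finite and at least $D$.
\end{lemma}
\begin{proof}
Lift a basis of $K$ to polynomials $w(\eps)$ as above.
For small $\eps\neq0$ they form a basis of $K_\eps=\sum_iT_{x_i(\eps)}$, so this sum is direct and $K_\eps\to K$.
For general $q\in V$ there are $D$ points $y\in\cX$ with $y-q\in K$, and each satisfies $T_y\oplus K=V$.
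By the implicit function theorem, there are $D$ such points also when $K$ is replaced by $K_\eps$.

Fix such an $\eps\neq 0$, write $x_i=x_i(\eps)$, and choose holomorphic charts $\phi_i:(\C^m,0)\to(\cX,x_i)$.
The map
\[
F_t(\xi_1,\dots,\xi_{h-1},y)=y+\frac1t\sum_{i=1}^{h-1}\bigl(\phi_i(t\xi_i)-x_i\bigr)
\]
extends holomorphically to $t=0$, where it equals $y+\sum_id\phi_i(\xi_i)$.
Thus $F_0=q$ has $D$ solutions with distinct $y$ and invertible Jacobian.
They persist as solutions of $F_t=q'$ for small $t\ne0$ and $q'$ near $q$.
Each gives a decomposition
\[
\sum_ix_i+tq'=\sum_i\phi_i(t\xi_i)+ty.
\]
These decompositions are distinct, because $ty$ is the only summand close to zero.
They exist on a nonempty Euclidean-open subset of $V$.
Hence $\cX^h\to V$ is dominant and generically finite, and a general tensor has at least $D$ decompositions of length $h$.
It has no shorter one, as $(h-1)m<N$.
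\end{proof}

\subsection{Projections from general points}
The second decomposition will come from the following lemma.
By a \emph{Segre variety} we mean a product of projective spaces in its Segre embedding.

\begin{lemma}\label{lem:inner}
Let $Z\subset\PP(E)$ be a Segre variety of dimension $d\geq1$.
Let $U\subset E$ be a subspace that meets the affine tangent space at a general point of $Z$ trivially.
Suppose that $\dim E/U=d+1+M$ with $M\ge\max\{d,4\}$, and let $U'$ be spanned by $U$ and $M$ general points of $Z$.
Then the projection $Z\dashrightarrow\PP(E/U')=\PP^d$ is dominant of degree at least two.
\end{lemma}
\begin{proof}
Let $Y\subset\PP(E/U)$ be the closure of the image of $Z$.
It is irreducible and non-degenerate, of dimension $d$ and codimension $M$, so $\deg Y\ge M+1$.
The lines of $Z$ through a general point span the tangent space there, and the projection is injective on that space.
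Hence the lines of $Y$ through a general point span a $\PP^d$.

Suppose that $\deg Y=M+1$.
By the theorem of del Pezzo and Bertini~\cite{EH}, a variety of minimal degree and codimension at least four is a rational normal scroll, possibly singular.
So $Y$ is the birational image of $\PP(\bigoplus_{i=1}^d\mathcal{O}_{\PP^1}(\alpha_i))$ under the tautological class $H$, where $\alpha_i\ge0$ and $\sum\alpha_i=M+1>d$.
Some $\alpha_i$ is at least two, and therefore $H-2F$ is effective, where $F$ is the class of a ruling.
The lift $\Gamma$ of a line through a general point of $Y$ satisfies $H\cdot\Gamma=1$ and $(H-2F)\cdot\Gamma\ge0$.
It follows that $F\cdot\Gamma=0$.
All lines through that point then lie in one ruling $\PP^{d-1}$, a contradiction.
Thus $\deg Y\ge M+2$.

A general $M$-plane meets $Y$ transversally in $\deg Y$ points, which are in linearly general position~\cite[Chapter III]{ACGH}.
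Since $Y^{M+1}$ is irreducible, $M+1$ general points of $Y$ span such a plane.
Project from the first $M$ of them.
The fibre through the last one consists of $\deg Y-M\ge2$ points, which proves the lemma.
\end{proof}

\subsection{Sliced configurations}
Write $a=a_1$ and $V=V_1\otimes W$, where $W=V_2\otimes\dots\otimes V_k$.
Let $\cY\subset W$ be the set of nonzero rank-one tensors, and let $S_y\subset W$ be its tangent space at $y$.
Put
\[
n=m-a,\qquad u=h/a .
\]
Then
\[
\dim S_y=n+1,\qquad \dim W=h+un,\qquad T_{v\otimes y}=V_1\otimes y+v\otimes S_y .
\]
Fix a basis $e_j$ $(j\in\Z/a)$ of $V_1$.
The subspaces $e_j\otimes W$ are the \emph{slices}.

\begin{eg}
Let $k=3$, $y=\beta\otimes\gamma$, and $y'=\beta'\otimes\gamma'$.
The vector $\xi=\beta\otimes\gamma'$ lies in both $S_y$ and $S_{y'}$.
The tangent spaces at $(e_0+\eps e_1)\otimes y$ and $e_0\otimes y'$ contain $(e_0+\eps e_1)\otimes\xi$ and $e_0\otimes\xi$, respectively.
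Subtracting and dividing by $\eps$, we obtain the limit vector $e_1\otimes\xi$.
So a condition that is repeated in slice $0$ reappears in slice $1$.\qed
\end{eg}

A \emph{sliced configuration} consists of points $y_1,\dots,y_h\in\cY$, a partition of $\{1,\dots,h\}$ into \emph{groups} $I_j$ $(j\in\Z/a)$ with $h\in I_0$, polynomials $v_i(\eps)\in V_1$ with $v_i(0)=e_j$ for $i\in I_j$, and a set of links.
A \emph{link with target $t$} is a triple $(i,i',\xi)$, with $i\ne i'$ in the same group, such that
\begin{itemize}
\item $v_i\neq v_{i'}$, and the lowest nonzero coefficient of $v_i-v_{i'}$ is a multiple of $e_t$;
\item $\xi\in S_{y_i}\cap\bigl(S_{y_{i'}}+\langle y_1,\dots,y_{h-1}\rangle\bigr)$.
\end{itemize}
If $h\in\{i,i'\}$, we further require that $\xi\in S_{y_i}\cap S_{y_{i'}}$ and that the lowest nonzero coefficient of $v_h-e_0$ is a multiple of $e_t$.
For $\ell\in\Z/a$, define
\[
F_\ell=\langle y_1,\dots,y_h\rangle+\sum_{i\in I_\ell}S_{y_i}+\langle\xi:(i,i',\xi)\text{ is a link with target }\ell\rangle .
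\]
Define $K_\ell$ in the same way, omitting the index $h$ and all links involving it.

\begin{prop}\label{prop:test}
Suppose a sliced configuration has the following properties.
\begin{itemize}
\item[(A)] $F_\ell=W$ for every $\ell$.
\item[(B)] The projection $\cY\dashrightarrow\PP(W/K_0)$ is a composition of dominant rational maps $\cY\dashrightarrow Z\dashrightarrow\PP(W/K_0)$, the second of which is generically finite of degree at least two.
\end{itemize}
Then the conclusion of Theorem~\ref{thm:main} holds.
\end{prop}
\begin{proof}
Put $x_i(\eps)=v_i(\eps)\otimes y_i$ and $K=\bigoplus_\ell e_\ell\otimes K_\ell$.
We first check that $K$ consists of limit vectors for $x_1,\dots,x_{h-1}$.
This is clear for $V_1\otimes y_i$ and $v_i(0)\otimes S_{y_i}$ with $i<h$.
For a link $(i,i',\xi)$ with target $t$ not involving $h$, both $v_i\otimes\xi$ and $v_{i'}\otimes\xi$ lie in $\sum_{l<h}T_{x_l(\eps)}$.
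Dividing their difference by a power of $\eps$ shows that $e_t\otimes\xi$ is a limit vector.
In particular $\dim K\le N-m$.

Next, each generator of $\bigoplus_\ell e_\ell\otimes F_\ell$ is the value at $0$ of a polynomial lying in $K+T_{x_h(\eps)}$ for small $\eps\ne0$.
Only the links involving $h$ need comment.
For such a link $e_0\otimes\xi\in K$ and $v_h\otimes\xi\in T_{x_h(\eps)}$, and we divide $(v_h-e_0)\otimes\xi$ by a power of $\eps$.
By (A), $K+T_{x_h(\eps)}=V$ for small $\eps\ne0$.
Hence $K$ has codimension $m$ and $\tau_K$ is dominant.

The component of $\tau_K(v\otimes y)$ in the summand $W/K_0$ of $V/K$ is a scalar multiple of $y+K_0$.
So the function field $\Bbbk$ of $\PP(W/K_0)$ is contained in $\C(V/K)\subseteq\C(\cX)$.
The field $\C(V/K)$ is purely transcendental over $\Bbbk$ and contains no proper algebraic extension of it.
By (B), $\C(\cX)$ does contain one, namely $\C(Z)$.
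Thus $\deg\tau_K\ge2$, and Lemma~\ref{lem:limit} applies.
\end{proof}

In all our configurations the group $I_j$ has size
\[
u_j=\lceil ju\rceil-\lceil(j-1)u\rceil\in\{\lfloor u\rfloor,\lceil u\rceil\}.
\]
We also put $\delta_j=(\lceil ju\rceil-ju)n$.
Both numbers depend only on $j$ modulo $a$, and $\sum_ju_j=h$.
Since $un=\dim W-h$ is an integer, $\delta_j$ is an integer with $0\le\delta_j<n$.
The definitions give
\begin{equation}\label{eq:balance}
h+u_\ell n-\delta_\ell+\delta_{\ell-1}=\dim W .
\end{equation}
Thus every slice receives the right number of conditions if $\delta_j$ of them are passed from slice $j$ to slice $j+1$.

We shall repeatedly use the fact that $\cY$ spans $W$.
It implies that adding a general point of $\cY$ to a proper subspace of $W$ raises its dimension by one.

\section{Cubical formats}\label{sec:cubical}
When $a$ divides $h$, no links are needed.

\begin{prop}\label{prop:divisible}
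Suppose that the format is perfect, that $u$ is an integer, and that $h-u\ge\max\{n,4\}$.
If the tangent spaces at $u$ general points of $\cY$ are independent, then the conclusion of Theorem~\ref{thm:main} holds.
\end{prop}
\begin{proof}
Take general points $y_i$, groups of size $u$, constant $v_i$, and no links.
Each $F_\ell$ is spanned by $u$ independent tangent spaces and $h-u$ further general points.
Since $u(n+1)+h-u=\dim W$, property (A) holds.
Property (B) follows from Lemma~\ref{lem:inner} with $Z=\PP(\cY)$, $U=\sum_{i\in I_0\setminus\{h\}}S_{y_i}$, and $M=h-u$.
\end{proof}

The divisibility is supplied by a symmetry argument.
We use the following result of Koll\'ar and Szab\'o~\cite[Proposition A.2]{RY}.
Let a finite abelian group act on complex varieties $P$ and $P'$, with $P'$ proper, and let $P\dashrightarrow P'$ be an equivariant rational map.
If $P$ has a smooth fixed point, then $P'$ has a fixed point.

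\begin{prop}\label{prop:gcd}
If the format is identifiable, then $\gcd(a_i,a_j)$ divides $h$ for all $i\ne j$.
\end{prop}
\begin{proof}
Let $g=\gcd(a_i,a_j)$, and let $\zeta$ be a primitive $g$-th root of unity.
Consider the cyclic shift and the matrix $\mathrm{diag}(1,\zeta,\dots,\zeta^{g-1})$ on $\C^g$.
Their commutator is a scalar of order $g$.
Let them act on $V_i$ as on a sum of copies of $\C^g$, and on $V_j$ as on a sum of copies of its dual.
The scalars cancel in $V$.
So $H=(\Z/g)^2$ acts linearly on $V$, preserving $\cX$, and it acts on $\PP(V_i)$.

The $i$-th factors of the unique decomposition define an equivariant rational map from $V$ to the symmetric product $\mathrm{Sym}^h\PP(V_i)$.
The origin of $V$ is a smooth fixed point, so $\PP(V_i)$ carries an $H$-invariant effective zero-cycle of degree $h$.
Matrices that have a common eigenvector and commute up to a scalar must commute.
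Hence the stabiliser of any point of $\PP(V_i)$ is isotropic for the non-degenerate commutator pairing on $H$, and its order divides $g$.
Every orbit therefore has size divisible by $g$, and so $g$ divides $h$.
\end{proof}

We also need a theorem of Abo, Ottaviani, and Peterson~\cite[Theorem 5.2]{AOP}.
Suppose $W$ has at least three factors, all of dimension $a$, and let $s=\lfloor\dim W/(n+1)\rfloor$.
Then the tangent spaces at $a\lfloor s/a\rfloor$ general points of $\cY$ are independent.

\begin{proof}[Proof of Theorem~\ref{thm:cubical}]
The format $(2,2,2)$ is identifiable by Kronecker's normal form.
Conversely, let $(a,\dots,a)$ be identifiable.
If $k=3$, then $3a-2$ divides $a^3$ and hence divides $8$, so $a=2$.

Suppose $k\ge4$.
By Proposition~\ref{prop:gcd}, $u$ is an integer.
We have $\dim W=u(n+1)+u(a-1)$.
If $u\ge n+1$, then $s\ge u+a-1$, and so $u\le a\lfloor s/a\rfloor$.
Also $h-u=u(a-1)\ge n+1\ge4$.
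Proposition~\ref{prop:divisible} then contradicts identifiability.

If $u<n+1$, then $a^{k-1}=um<k(k-1)a^2$.
This leaves $k=4$ with $a\le11$, $k=5$ with $a\le4$, $k=6$ with $a\le3$, and $7\le k\le9$ with $a=2$.
The perfect formats among these have $(k,a)=(4,3)$, $(5,4)$, or $(7,2)$.
The last two satisfy $u\ge n+1$.
In the first, $u=s=3$ and $h-u=n=6$, so Proposition~\ref{prop:divisible} applies again.
\end{proof}

\section{Formats of order at least four}\label{sec:four}
We shall pass conditions between slices by means of triples of points in special position.
The next lemma shows that general translates of these triples do not interfere with one another.
It extends to several types of subspaces a stationarity argument of \AA dlandsvik~\cite{Adl} and of Taveira Blomenhofer and Casarotti~\cite{BC}.

\begin{lemma}\label{lem:translates}
Let a connected algebraic group $G$ act irreducibly on $W$.
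Let $D_1,\dots,D_r$ be subspaces of $W$, and put $d=\max_i\dim D_i$ and $e=\sum_i\dim D_i$.
Let $A_1,\dots,A_s$ be independently chosen general translates of members of this list, with repetitions allowed.
If $\sum_l\dim A_l+de<\dim W$, then the sum $A_1+\dots+A_s$ is direct.
\end{lemma}
\begin{proof}
By induction, it suffices to fix $U=A_s$ and prove that it meets $W_0=A_1+\dots+A_{s-1}$ trivially.
Obtain $W_t$ from $W_0$ by adding $t$ further general translates of each $D_i$.
Then $W_t\ne W$ for $t\le d$.
Suppose $U\cap W_0\ne0$.
As $\dim U\le d$, there is a $t<d$ with $0\ne U\cap W_t=U\cap W_{t+1}$ for general choices.

Replace one of the translates defining $W_t$ by a new general translate of the same $D_i$, and call the result $W_t'$.
Both $W_t$ and $W_t'$ lie in one general space $W_{t+1}$.
Comparing dimensions gives
\[
U\cap W_t=U\cap W_{t+1}=U\cap W_t'.
\]
So $U\cap W_t$, as a rational function of the translating elements, is constant in each variable.
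It is therefore a fixed nonzero subspace $U_0$.

The family of spaces $W_t$ is $G$-invariant.
Hence, for each $g\in G$, a general $W_t$ contains $gU_0$.
By irreducibility, finitely many of the spaces $gU_0$ span $W$.
This gives $W_t=W$, a contradiction.
\end{proof}

We apply the lemma with $G=GL(V_2)\times\dots\times GL(V_k)$, which acts transitively on $\cY$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
If $a=2$, then $N$ and $h$ are powers of two, so $u$ is an integer.
Moreover $h-u=h/2>(n+1)^2$, and Lemma~\ref{lem:translates} shows that $u$ general tangent spaces of $\cY$ are independent.
Proposition~\ref{prop:divisible} finishes this case.
From now on $a\ge3$.

Choose independent vectors $f_0,f_1$ in each of $V_2,V_3,V_4$, and one nonzero vector in each later factor.
Write $[\alpha\beta\gamma]$ for the product of $f_\alpha\otimes f_\beta\otimes f_\gamma$ with these later vectors.
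Put
\[
y=[000],\qquad y'=[111],\qquad \xi=[100],\qquad z=[100]+[110].
\]
Then $z\in\cY$, $\xi\in S_y$, and $z-\xi\in S_{y'}$.
The spaces $S_y$ and $S_{y'}$ are spanned by disjoint sets of basis tensors, so they meet trivially.
Also $S_z\cap\langle y,y'\rangle=0$.
Indeed, reduction modulo $f_1\in V_2$ and $f_0+f_1\in V_3$ kills $S_z$ and $y'$ but not $y$.
Reduction modulo $f_0+f_1\in V_3$ and $f_0\in V_4$ kills $S_z$ but not $y'$.
The following subspaces therefore contain $y,y',z$ and have the stated dimensions:
\[
\begin{array}{ll}
E_0=S_y+S_{y'},&\dim E_0=3+2n-1,\\
E_1=\langle y,y',z,\xi\rangle,&\dim E_1=3+1,\\
E_2=S_z+\langle y,y'\rangle,&\dim E_2=3+n,\\
E_3=\langle y,y',z\rangle,&\dim E_3=3.
\end{array}
\]

For each $j$, choose $\delta_j$ triples of indices $(p,p',q)$ with $p,p'\in I_j$ and $q\in I_{j+2}$.
Choose them pairwise disjoint and avoiding $h$, which is possible because $u_j\ge12m>3n$.
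For each triple take a general $g\in G$ and set
\[
(y_p,y_{p'},y_q)=(gy,gy',gz),\qquad v_p=e_j+\eps e_{j+1}.
\]
All other $v_i$ are constant.
Then $(p,p',g\xi)$ is a link with target $j+1$, and these are our only links.
The indices outside the triples are called \emph{ordinary}, and their points $y_i$ are chosen general.

Fix $\ell$.
A triple chosen for $j$ contributes $gE_0$, $gE_1$, or $gE_2$ to $F_\ell$ when $\ell=j$, $j+1$, or $j+2$, respectively.
Otherwise it contributes $gE_3$.
An ordinary index contributes its tangent space if it lies in $I_\ell$, and a single point if it does not.
The dimensions of all these contributions add up to the left side of~\eqref{eq:balance}, hence to $\dim W$.

Let $M_\ell$ be the number of ordinary indices outside $I_\ell$.
Since $a\ge3$ and $h\ge12(n+a)^2$,
\[
M_\ell\ge\tfrac23h-1-3an\ge8n^2+13an+8a^2-1>(2n+2)(4n+13).
\]
Apply Lemma~\ref{lem:translates} to the list $S_y,E_0,\dots,E_3$, for which $d=2n+2$ and $e=4n+13$.
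It shows that the contributions other than the $M_\ell$ single points are independent.
Those points are general, so they complete the sum to $W$.
Each slice imposes a dense open condition on the same irreducible parameter space, and hence (A) holds.

Finally, $K_0$ is spanned by $M_0$ general points and the sum $U$ of the remaining contributions other than $S_{y_h}$.
We have shown that $U\cap S_{y_h}=0$ and $\dim W/U=n+1+M_0$.
Lemma~\ref{lem:inner} with $Z=\PP(\cY)$ gives (B), and Proposition~\ref{prop:test} completes the proof.
\end{proof}

\section{Formats of order three}\label{sec:three}
We now prove Theorem~\ref{thm:main}(ii).
Write the format as $(a,b,c)$, so that $n=b+c-2$ and
\[
u=bc/m\ge6\sqrt b .
\]
Here $W$ is a space of matrices, and any two tangent spaces of $\cY$ intersect.
Each group is therefore forced to pass many conditions to other slices.
The proof has three steps.
We first choose the targets so that the numbers balance, then verify (A), and then verify (B).

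We begin with some estimates.
Since $m\ge2b$, we have $2u\le c$, and so
\begin{equation}\label{eq:short}
u_\ell+u_{\ell-1}\le\lceil2u\rceil\le c .
\end{equation}
Since $2c\le a+b$, we have $3(m-2c)\ge m-4$, and so
\[
b-2u=\frac{b(m-2c)}m\ge\frac{b-2}3 .
\]
Thus $6\sqrt b\le u\le(b+1)/3$, which forces $b\ge322$ and $u>100$.
It follows that
\begin{equation}\label{eq:long}
b-\lceil2u\rceil-(3\sqrt b+8)\ge\frac b3-3\sqrt b-10\ge\frac b8 .
\end{equation}

\subsection{The configuration}
Let $\bar u=\lceil u\rceil$.
Define $\eta_j\in\{0,1\}$ and even integers $\kappa_j\ge0$ by
\begin{equation}\label{eq:flux}
u_j(u_j-1)+\eta_j+\kappa_{j-1}=\bar u(\bar u-1)+\delta_j .
\end{equation}
Then $\kappa_j<n+c<3b$.
By Gauss's theorem, $\kappa_j/2$ is a sum of three triangular numbers.
So $\kappa_j=\sum_{i=1}^3s_i(s_i-1)$ for some positive integers $s_i$, and $\sum_i(s_i-1)\le\sqrt{3\kappa_j}<3\sqrt b$.
Choose three disjoint subsets of $I_j$ of sizes $s_1,s_2,s_3$.
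We call them \emph{clusters} and denote their union by $R_j$.
Thus $|R_j|\le3\sqrt b+3$, and exactly $\kappa_j$ ordered pairs of distinct indices of $I_j$ lie in a common cluster.

For each $j$ with $\eta_j=1$, choose a \emph{triple} of indices $p_j,p_j'\in I_j$ and $q_j\in I_{j+2}$.
We take the clusters, the triples, and $\{h\}$ pairwise disjoint.
This is possible because $u_j>6\sqrt b-1\ge3\sqrt b+7$.

Let $y_i=\beta_i\otimes\gamma_i$ with $\beta_i\in V_2$ and $\gamma_i\in V_3$, where these vectors are general subject to
\[
\gamma_{q_j}=\gamma_{p_j}+\gamma_{p_j'}\qquad(\eta_j=1).
\]
If a set of indices contains no complete triple, then its vectors $\gamma_i$ are jointly general.
For $i\in I_j$ put
\[
v_i=e_j+\eps\lambda_ie_{j+1}+\eps^2\mu_ie_{j+2}.
\]
Here the $\mu_i$ are distinct and the $\lambda_i$ are nonzero, and two distinct indices have the same $\lambda_i$ exactly when they lie in a common cluster.

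There are two kinds of links.
\begin{itemize}
\item For every ordered pair of distinct $i,i'\in I_j$, take $(i,i',\beta_i\otimes\gamma_{i'})$.
Its target is $j+2$ if $i$ and $i'$ lie in a common cluster, and $j+1$ otherwise.
\item For every $j$ with $\eta_j=1$, take $(p_j,p_j',\beta_{q_j}\otimes\gamma_{p_j})$, with target $j+1$.
It is a link because $\beta_{q_j}\otimes\gamma_{p_j}=y_{q_j}-\beta_{q_j}\otimes\gamma_{p_j'}$.
\end{itemize}
The links involving $h$ are of the first kind and have target $1$.
They meet the additional requirements in the definition, since $\lambda_h\ne0$.

\subsection{Filling the slices}
Fix $\ell$.
Let $B$ and $C$ be the spans of the $\beta_i$ and of the $\gamma_i$ for $i\in I_\ell$.
Both have dimension $u_\ell$, and
\[
\sum_{i\in I_\ell}S_{y_i}=B\otimes V_3+V_2\otimes C .
\]
This space has dimension $u_\ell(n+1)-u_\ell(u_\ell-1)$, and it contains $y_{q_\ell}$ if $\eta_\ell=1$.
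The quotient of $W$ by it is $Q=(V_2/B)\otimes(V_3/C)$.
The other generators of $F_\ell$ are the following.
\begin{itemize}
\item[(a)] The vectors $\beta_i\otimes\gamma_{i'}$ for $i,i'\in I_{\ell-1}$ that are equal or not in a common cluster.
\item[(b)] The vectors $\beta_i\otimes\gamma_{i'}$ for $i,i'$ in a common cluster of $I_{\ell-2}$, including $i=i'$.
\item[(c)] The vector $\beta_{q_{\ell-1}}\otimes\gamma_{p_{\ell-1}}$, if $\eta_{\ell-1}=1$.
\item[(d)] The points $y_i$ for which $i$ lies in a triple, $i\notin I_\ell\cup I_{\ell-1}$, and $i\ne q_\ell$.
\item[(e)] The points $y_i$ for which $i$ lies in no triple and $i\notin I_\ell\cup I_{\ell-1}\cup R_{\ell-2}$.
\end{itemize}
The number of vectors in this list is
\[
(h-u_\ell-\eta_\ell)+\bigl(u_{\ell-1}(u_{\ell-1}-1)-\kappa_{\ell-1}\bigr)+\kappa_{\ell-2}+\eta_{\ell-1}.
\]
Add $u_\ell(n+1)-u_\ell(u_\ell-1)$, and use~\eqref{eq:flux} for $j=\ell$ and $j=\ell-1$.
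The result is the left side of~\eqref{eq:balance}.
So the list has exactly $\dim Q$ members.

\begin{claim}\label{claim:independent}
The vectors in (a)--(d) are linearly independent in $Q$.
\end{claim}
\begin{proof}
Call an index \emph{near} if it lies in $I_{\ell-1}\cup R_{\ell-2}$ or is one of
\[
q_{\ell-1},\quad p_{\ell-2},\quad p_{\ell-2}',\quad p_{\ell-3},\quad p_{\ell-3}',
\]
whenever these are defined.
Each vector in (a)--(d) either has the form $\beta_i\otimes\gamma$ with $i$ near, or is a point of a triple chosen for some $j\notin\{\ell,\ell-1,\ell-2,\ell-3\}$.
Call such triples \emph{far}.
They contain no near index and no index of $I_\ell$.

By~\eqref{eq:short} and~\eqref{eq:long}, the $\beta_i$ with $i$ near are independent modulo $B$.
Together with $B$ they span a subspace $B'\subset V_2$ of codimension at least $b/8$.
To treat the vectors with a near index, it therefore suffices to check, for each near $i$, that the vectors $\gamma$ accompanying $\beta_i$ are independent modulo $C$.

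For $i\in I_{\ell-1}$, they belong to $\{\gamma_{i'}:i'\in I_{\ell-1}\}$.
The set $I_\ell\cup I_{\ell-1}$ contains no complete triple and has at most $c$ elements by~\eqref{eq:short}, so they are independent modulo $C$.
For $i=q_{\ell-1}$, they are $\gamma_{p_{\ell-1}}$ and $\gamma_{p_{\ell-1}}+\gamma_{p_{\ell-1}'}$, and the same reason applies.
For $i\in R_{\ell-2}$ we use the set $I_\ell\cup R_{\ell-2}$ instead, noting that $|R_{\ell-2}|\le u_{\ell-1}$.
For the other near indices there is only the vector $\gamma_i$, and we use $I_\ell\cup\{i\}$.

It remains to show that the points of the far triples are independent in $(V_2/B')\otimes(V_3/C)$, where all vectors with a near index vanish.
Their parameters are independent of $B'$ and $C$, so one special choice suffices.
Choose bases of the two factors.
For each far triple, take its three vectors $\beta$ to be three distinct basis vectors, and take $\gamma_{p_j}=\gamma_{p_j'}$ to be one basis vector.
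Its points then occupy three cells in one column of a grid with at least $b/8$ rows and $c-u_\ell\ge c/3$ columns.
The number of disjoint placements available is at least
\[
\Bigl\lfloor\frac b{24}\Bigr\rfloor\cdot\frac c3\ge\frac{bc}{90}=\frac{um}{90}>a .
\]
There are at most $a$ triples, so they can all be given disjoint cells.
\end{proof}

The points in (e) are general and independent of the data in the claim.
They therefore complete (a)--(d) to a basis of $Q$.
Hence $F_\ell=W$, and (A) holds for a general choice of the parameters.

\subsection{The degree of the projection}
Take $\ell=0$.
Let $B^\circ$ and $C^\circ$ be the spans of the $\beta_i$ and of the $\gamma_i$ for $i\in I_0\setminus\{h\}$, and put
\[
E=(V_2/B^\circ)\otimes(V_3/C^\circ),\qquad Z=\PP(V_2/B^\circ)\times\PP(V_3/C^\circ)\subset\PP(E).
\]
No link with target $0$ involves $h$.
Thus $K_0$ is spanned by $B^\circ\otimes V_3+V_2\otimes C^\circ$ and the vectors in (a)--(e).
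The projection from $K_0$ consequently factors through the dominant map $\cY\dashrightarrow Z$.

Let $U\subset E$ be spanned by the images of (a)--(d), and let $M$ be the number of points in (e).
The quotient of $E$ by the affine tangent space of $Z$ at the image of $y_h$ is $Q$.
By Claim~\ref{claim:independent}, $U$ meets this tangent space trivially, and $\dim E/U=\dim Z+1+M$.
The points in (e) map to general points of $Z$.
At most $3a$ indices lie in triples, and each group has at most $a$ elements, so
\[
M\ge h-6a=(u-6)a>2a>n\ge\dim Z .
\]
In particular $M\ge4$.
Lemma~\ref{lem:inner} gives (B), and Proposition~\ref{prop:test} completes the proof of Theorem~\ref{thm:main}(ii).\qed

\medskip
Our results leave Conjecture~\ref{conj:HOOS} open for non-cubical perfect formats that violate the inequalities of Theorem~\ref{thm:main}, apart from those excluded by Propositions~\ref{prop:divisible} and~\ref{prop:gcd}.
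Two test families are $(b+1,b,3)$ with $b$ even and $(b+1,b,2,2)$.
Each begins with one of the two sporadic identifiable formats.
In both, the number of summands per slice stays bounded as $b$ grows, so a proof along our lines would need links that move many conditions at once.

\end{document}
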